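\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Qq}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribing automorphism groups]{Prescribing automorphism groups over Hilbertian fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Legrand and Paran that a Hilbertian field has infinitely many finite extensions with any prescribed finite automorphism group. Beyond the Galois correspondence and the existence of Galois extensions with symmetric group, it only requires comparing the sizes of some orbits.
\end{abstract}

\maketitle

\section{Introduction}

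This note concerns the following weak form of the Inverse Galois Problem: \emph{over which fields $k$ can the automorphism group of a finite, possibly non-normal, extension be prescribed at will?} Some hypothesis on $k$ is needed, since a finite field, for instance, yields only cyclic groups.

The case $k=\Qq$ goes back to E.~Fried and Koll\'ar \cite{FK78} and to M.~Fried \cite{Fri80}, who noticed a gap in their argument and supplied a proof based on Hilbert's irreducibility theorem. Takahashi \cite{Tak80} treated global fields, and Geyer \cite{Gey83} dispensed with Hilbert's theorem over $\Qq$. Legrand and Paran \cite[Theorem 1.1]{LP18} then settled the case of Hilbertian fields, in every characteristic. Our aim is to give a simpler proof of their result:

\begin{theorem}\label{thm}
Let $k$ be a Hilbertian field and $G$ a finite group. There are finite separable extensions $E/k$ of arbitrarily large degree with $\Aut(E/k)\cong G$. In particular, there are infinitely many pairwise non-isomorphic ones.
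\end{theorem}

The proof in \cite{LP18} starts from a Galois extension $L/k$ with group $S_n$, builds a cubic extension of $L(T)$, distinguishes it from its conjugates, and uses Hilbertianity a second time to specialize $T$. Deschamps and Legrand \cite{DL21} obtained a regular version over any field by a related method. Entin \cite[Theorem 4]{Ent24} later showed that $E$ can be found directly inside an $S_n$-extension. His deduction is short, the difficulty being contained in a theorem of Entin and Tsang \cite{ET24}, which answers a question of M\"uller: every finite group is of the form $N_{S_n}(H)/H$. That theorem rests in turn on the Cornulier--Sambale construction of finite groups with given outer automorphism group, on a further study of these groups, and on the determination of the normalizers of their inner holomorphs.

We keep Entin's reduction, and replace all of this group theory by a direct proof of the Entin--Tsang theorem. Our subgroup $H$ is a product of symmetric groups, acting on the points of a rectangle and on certain subsets of it, and its normalizer is read off from the sizes of orbits. No auxiliary cubic and no second specialization are needed, and the infinitude of the extensions comes from widening the rectangle.

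To our knowledge this proof is new, but two of the ideas behind it are not. Wreath products, of a different shape from ours, are implicit in \cite{Fri80,Gey83,LP18}, as explained in \cite[\S2]{Ent24}. Moreover, singling out $G$ by means of the translates of an asymmetric pattern is the idea behind both Frucht's graphs \cite{Fru39} and the Cornulier--Sambale groups (see \cite[\S2]{ET24}). We use no result from these papers.

\medskip

\noindent
\emph{Notation.} We fix a field $k$ and a finite group $G$, of order $d$. The symmetric group of a set $\Omega$ is written $\Sym(\Omega)$, and the normalizer of a subgroup $H$ of a group $\Gamma$ is written $N_\Gamma(H)$.

\section{Preliminaries}

This section is textbook material, also used in \cite{LP18} and \cite{Ent24}. Proofs are included only for completeness.

\subsection{Galois theoretic background}

Automorphism groups of subextensions are computed as follows.

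\begin{lemma}\label{lem:galois}
If $L/k$ is a finite Galois extension with group $\Gamma$ and $H$ is a subgroup of $\Gamma$, then $\Aut(L^H/k)\cong N_\Gamma(H)/H$.
\end{lemma}

\begin{proof}
Each $k$-automorphism of $L^H$ extends to an element of $\Gamma$. Since $\gamma(L^H)=L^{\gamma H\gamma^{-1}}$, an element $\gamma\in\Gamma$ maps $L^H$ onto itself exactly when it normalizes $H$. So restriction is a surjection $N_\Gamma(H)\to\Aut(L^H/k)$, and its kernel is $H$.
\end{proof}

\subsection{Hilbertian fields}

By definition \cite[\S12.1]{FJ08}, a Hilbertian field $k$ has the following property. Given indeterminates $\mathbf T=(T_1,\dots,T_n)$, a separable irreducible polynomial $P(\mathbf T,Z)\in k(\mathbf T)[Z]$ and a nonzero $c\in k[\mathbf T]$, there is $\mathbf t\in k^n$ such that $c(\mathbf t)\neq0$ and $P(\mathbf t,Z)$ is defined and irreducible over $k$.

\begin{proposition}\label{prop:field}
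If $k$ is Hilbertian and $H$ is a subgroup of $S_n$, then $k$ has a separable extension of degree $[S_n:H]$ with automorphism group isomorphic to $N_{S_n}(H)/H$.
\end{proposition}

\begin{proof}
In view of Lemma \ref{lem:galois}, we only need Hilbert's classical result that $S_n$ is a Galois group over $k$. Here is the usual argument. The field of rational functions in $n$ variables over $k$ is Galois, with group $S_n$, over the field $k(\mathbf T)$ generated by the elementary symmetric functions, which are algebraically independent. Let $\theta$ be a primitive element, with minimal polynomial $P(\mathbf T,Z)$. For a suitable nonzero $c\in k[\mathbf T]$, the ring $D=k[\mathbf T,1/c]$ contains the coefficients of $P$ and the inverse of its discriminant, and $D[\theta]$ contains all conjugates of $\theta$. With $\mathbf t$ as above, $S_n$ acts by $k$-automorphisms on
\[
L=D[\theta]/(T_1-t_1,\dots,T_n-t_n)\cong k[Z]/(P(\mathbf t,Z)),
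\]
which is a field of degree $n!$ over $k$. The action is faithful because, for $s\neq1$ in $S_n$, the element $s(\theta)-\theta$ divides the discriminant and so is a unit of $D[\theta]$. Thus $L/k$ is Galois with group $S_n$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

The theorem follows by applying Proposition \ref{prop:field} to the subgroups given by the next statement, with $m$ arbitrarily large.

\begin{proposition}\label{prop:group}
For every integer $m>2d+2$, there are an integer $n$ and a subgroup $H$ of $S_n$ such that $N_{S_n}(H)/H\cong G$ and $[S_n:H]>m$.
\end{proposition}

\begin{proof}
Let $X=G\times\{1,\dots,m\}$, and call the $d$ sets $\{g\}\times\{1,\dots,m\}$ its \emph{rows}. Let $H\cong (S_m)^d$ be the group of all permutations of $X$ which map each row to itself. The group $G$ acts on $X$ by left multiplication on the first coordinate. As it permutes the rows freely, it normalizes $H$ and meets $H$ trivially. Hence $W=HG$ is a subgroup of $\Sym(X)$, in which $H$ is normal, and $W/H\cong G$.

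Choose a subset $A$ of $X$ which meets the $d$ rows in $2,3,\dots,d+1$ points respectively (Figure \ref{fig}). These numbers are distinct and smaller than $m/2$.

\begin{figure}[ht]
\[
\begin{array}{ccccccccc}
\bullet&\bullet&\circ&\circ&\circ&\circ&\circ&\circ&\circ\\
\bullet&\bullet&\bullet&\circ&\circ&\circ&\circ&\circ&\circ\\
\bullet&\bullet&\bullet&\bullet&\circ&\circ&\circ&\circ&\circ
\end{array}
\]
\caption{The subset $A$ of $X$, for $d=3$ and $m=9$}\label{fig}
\end{figure}

Let $Y=\{w(A) : w\in W\}$. This is a family of subsets of $X$, each of which meets the rows in $2,3,\dots,d+1$ points in some order. The group $W$ acts faithfully on the disjoint union
\[
\Omega=X\sqcup Y.
\]
We put $n=|\Omega|$ and, from now on, view $H$ and $W$ as subgroups of $\Sym(\Omega)\cong S_n$. Let $N$ be the normalizer of $H$ in $\Sym(\Omega)$, so that $W\subseteq N$. We will show that $N=W$.

The main point is that the action of $N$ on $Y$ is dictated by its action on $X$:

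\begin{lemma}\label{lem:rigid}
Every $\sigma\in N$ preserves $X$ and $Y$, permutes the rows, and satisfies
\begin{equation}\label{eq}
\sigma(B)=\{\sigma(x) : x\in B\}\qquad\text{for all } B\in Y.
\end{equation}
\end{lemma}

\begin{proof}
As $\sigma$ normalizes $H$, it permutes the $H$-orbits in $\Omega$. The orbits in $X$ are the rows, of size $m$, while those in $Y$ have size $\prod_{i=2}^{d+1}\binom{m}{i}\geq\binom m2>m$. This gives the first two assertions.

Let $H_B$ denote the stabilizer in $H$ of $B\in Y$. The $H_B$-orbit of a point $x$ in a row $R$ is $R\cap B$ if $x\in B$, and $R\setminus B$ otherwise. Since $|R\cap B|<m/2$, we get, for all $x\in X$ and $B\in Y$,
\[
x\in B\iff\text{the $H_B$-orbit of $x$ has fewer than $m/2$ points.}
\]
Now $\sigma H_B\sigma^{-1}=H_{\sigma(B)}$, so $\sigma$ maps the $H_B$-orbit of $x$ onto the $H_{\sigma(B)}$-orbit of $\sigma(x)$. Therefore $x\in B$ if and only if $\sigma(x)\in\sigma(B)$, which is \eqref{eq}.
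\end{proof}

The shape of $A$ does the rest:

\begin{lemma}\label{lem:normalizer}
The groups $N$ and $W$ are equal.
\end{lemma}

\begin{proof}
Let $\sigma\in N$. We have $\sigma(A)\in Y$, so, after multiplying $\sigma$ by an element of $W$, we may assume that $\sigma(A)=A$. By Lemma \ref{lem:rigid}, $\sigma$ then sends each row to a row containing the same number of points of $A$, that is, to itself. Hence $\sigma$ agrees on $X$ with some $h\in H$. By \eqref{eq}, it agrees with $h$ on $Y$ too, and so $\sigma=h\in W$.
\end{proof}

Thus $N/H=W/H\cong G$. Lastly, $|H|\leq|X|!\leq(n-1)!$, whence $[S_n:H]\geq n>m$.
\end{proof}

\end{document}
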